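# A short proof that embedding rigidity fails for uniform Roe algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang constructed uniformly locally finite metric spaces $X$ and $Y$, with $\operatorname{asdim}X=1$, such that $C_u^*(X)$ is isomorphic to a corner of ghost operators in $C_u^*(Y)$ although neither space coarsely embeds into the other. We give a short proof of this theorem with an explicit example. The space $X$ is a union of cycles, and $Y$ is a union of cyclic covers of Ramanujan graphs. An optional appendix replaces the Ramanujan graphs by an elementary counting argument.

## 1. Introduction

Suppose that $C_u^*(X)$ is isomorphic to a hereditary subalgebra of $C_u^*(Y)$, where $X$ and $Y$ are uniformly locally finite. Braga, Farah and Vignati asked whether $X$ must coarsely embed into $Y$ [2, Problem 1.2]. They had proved this for metric spaces when the sparse subspaces of $Y$ yield only compact ghost projections [1, Theorem 1.4]. Zhang showed that the answer in general is no.

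**Theorem** (Zhang [11, Theorem 1.2]). *There are countable uniformly locally finite metric spaces $X$ and $Y$ and a projection $q\in C_u^*(Y)$ such that:*

1. *$C_u^*(X)\cong qC_u^*(Y)q$, and every operator in this corner is a ghost;*
2. *neither of $X$ and $Y$ coarsely embeds into the other;*
3. *$\operatorname{asdim}X=1$.*

The only previous proof I know is that of [11, Sections 3–5]. There $X$ is a union of cycles. Over each vertex sits an expander of large girth, obtained from the theorems of Friedman [4] and McKay–Wormald–Wysocka [9]. Neighbouring fibres are then joined by perfect matchings, which are built one at a time by a switching argument so that no short cycles appear.

**What is new.** We prove the full theorem by a simpler argument, with four changes.

* **The matching construction disappears.** We start with one graph of large girth and unwind one of its generators around the cycle. The result is a covering graph, so its girth is automatically large. The other generators make the fibres expanders. The single formula (1) below replaces [11, Lemma 3.4 and Proposition 3.5].
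* **No parameters are coordinated.** Each of our cycle lengths occurs infinitely often. This removes the recursive choice of lengths and girths in [11, Section 4], and the counting argument that depends on it.
* **A count of points in a ball excludes $Y\to X$.** This replaces the Hilbert space embedding and the Poincaré inequality of [11, Proposition 4.3].
* **One intertwining relation lifts all operators.** This replaces the path-by-path lifting of [11, Lemma 5.3].

From [11] we keep the plan of placing expanders over cycles, the averaging isometry, and the use of a median in a tree. No result of [11] is assumed, and we do not discuss its separate positive theorem on injective embeddings. Obtaining a ghost projection from a spectral gap is a standard idea; see [6]. Deleting a few edges at each vertex of a Ramanujan graph to obtain an expander appears in [5].

The only substantial outside input is the existence of the graphs of Lubotzky, Phillips and Sarnak [8], which takes the place of [4] and [9]. The appendix shows that even this input can be avoided.

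**Conventions.** A metric space $Z$ is *uniformly locally finite* if $\sup_z|B(z,r)|<\infty$ for every $r$. A bounded operator $T$ on $\ell^2(Z)$ has *propagation at most $r$* if $\langle T\delta_w,\delta_z\rangle=0$ whenever $d(z,w)>r$. The algebra $C_u^*(Z)$ is the norm closure of the operators of finite propagation. It contains $\ell^\infty(Z)$ and the compact operators. An element is a *ghost* if its matrix entries tend to $0$ at infinity in $Z\times Z$. We identify a permutation $s$ with the unitary $\delta_z\mapsto\delta_{sz}$.

A map $f$ is a *coarse embedding* if for every $r$ there is $r'$ such that
$$d(z,w)\le r\Rightarrow d(f(z),f(w))\le r',\qquad d(f(z),f(w))\le r\Rightarrow d(z,w)\le r'.$$
If the domain is uniformly locally finite, then $f$ is at most $N$-to-one for some $N$.

Finally, $\operatorname{asdim}Z\le k$ means that for every $r$ there is a partition of $Z$ into uniformly bounded pieces, coloured with $k+1$ colours, in which distinct pieces of the same colour are more than $r$ apart.

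## 2. The spaces

We use the following case of the main theorem of [8].

> For each prime $p\equiv1\pmod{52}$, the group $\mathrm{PSL}_2(\mathbb F_p)$ has a simple $14$-regular Cayley graph, with respect to seven elements and their inverses, of girth at least $2\log_{13}p$. Its adjacency operator $A$ has norm at most $2\sqrt{13}<8$ on the orthogonal complement of the constants.

Taking $p$ large, we obtain for each $n\ge1$ a finite set $V_n$ with $|V_n|>n$, and permutations $s_0,\dots,s_6$ of $V_n$, with two properties.

**(G)** The graph $H_n$ joining each $v$ to the points $s_i^{\pm1}v$ is simple and $14$-regular, and has girth greater than $n$.

**(E)** If $\xi\in\ell^2(V_n)$ is orthogonal to the constants, then $\sum_{i=1}^6\|\xi-s_i\xi\|^2\ge2\|\xi\|^2$.

Note that $s_0$ is omitted in (E). The inequality holds because the sum over $i=0,\dots,6$ equals $\langle(14-A)\xi,\xi\rangle\ge6\|\xi\|^2$, while the term $i=0$ is at most $4\|\xi\|^2$.

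Let $(k_n)$ be a sequence of positive integers in which every positive integer occurs infinitely often. Let $X_n$ be the cycle $\mathbb Z/3k_n\mathbb Z$, and put $Y_n=X_n\times V_n$. Define permutations of $Y_n$ by
$$t_0(x,v)=(x+1,\,s_0v),\qquad t_i(x,v)=(x,\,s_iv)\quad(1\le i\le6),\tag{1}$$
and join each $y\in Y_n$ to the points $t_i^{\pm1}y$.

The projection $Y_n\to H_n$ is a graph covering, so **$Y_n$ is $14$-regular and has girth greater than $n$**. Each *fibre* $\{x\}\times V_n$ is connected by (E), and $t_0$ links consecutive fibres. Hence $Y_n$ is connected.

Put $X=\bigsqcup_nX_n$ and $Y=\bigsqcup_nY_n$, and regard each $t_i$ as a permutation of $Y$. In both spaces, use the graph metric within each component. For $n\ne m$, put all points of the $n$th component at distance $|Y_n|+|Y_m|$ from all points of the $m$th. These are metrics because the $n$th component has diameter at most $|Y_n|$.

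The $n$th component is at distance more than $n$ from all the others, and degrees are bounded. So $X$ and $Y$ are countable and uniformly locally finite. The projection $\pi\colon Y\to X$, $\pi(x,v)=x$, is $1$-Lipschitz.

## 3. Proof of the theorem

### Step 1. The projection

Define an isometry $U\colon\ell^2(X)\to\ell^2(Y)$ by
$$U\delta_x=|V_n|^{-1/2}\sum_{v\in V_n}\delta_{(x,v)}\qquad(x\in X_n).$$
Then $q=UU^*$ projects onto the functions that are constant on each fibre.

The operator $\Delta=\sum_{i=1}^6(1-t_i)^*(1-t_i)\in C_u^*(Y)$ acts fibre by fibre. It vanishes on the range of $q$, and by (E) it is at least $2$ on the orthogonal complement. So $0$ is isolated in its spectrum, with spectral projection $q$. Hence $q\in C_u^*(Y)$.

For $y\in Y_n$ we have $\|q\delta_y\|=|V_n|^{-1/2}<n^{-1/2}$. Every $T\in qC_u^*(Y)q$ satisfies $|\langle T\delta_y,\delta_z\rangle|\le\|T\|\,\|q\delta_y\|\,\|q\delta_z\|$, and is therefore a ghost.

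### Step 2. The corner

Since $\pi$ is $1$-Lipschitz, the map $T\mapsto U^*TU$ does not increase propagation. Thus $U^*C_u^*(Y)U\subseteq C_u^*(X)$.

Let $u$ be the rotation $x\mapsto x+1$ of $X$. Then $Uu=t_0U$, and $Uh=(h\circ\pi)U$ for $h\in\ell^\infty(X)$. Hence
$$U\,hu^j\,U^*=(h\circ\pi)\,t_0^{\,j}\,q\in C_u^*(Y)\qquad(j\in\mathbb Z).$$
An operator on $\ell^2(X)$ of propagation at most $r$ has only finitely many nonzero entries between different components. Each of its other nonzero entries is at a position $(x+j,x)$ with $|j|\le r$. So it equals $\sum_{|j|\le r}h_ju^j$ plus an operator of finite rank, for suitable $h_j\in\ell^\infty(X)$.

It follows that $UC_u^*(X)U^*\subseteq C_u^*(Y)$, and so
$$UC_u^*(X)U^*\subseteq qC_u^*(Y)q=U\big(U^*C_u^*(Y)U\big)U^*\subseteq UC_u^*(X)U^*.$$
Thus $a\mapsto UaU^*$ is a $*$-isomorphism of $C_u^*(X)$ onto $qC_u^*(Y)q$.

### Step 3. There are no coarse embeddings

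Suppose that $f$ is a coarse embedding of one of the spaces into the other. Choose positive integers $N$ and $R$ such that $f$ is at most $N$-to-one and sends adjacent vertices to points at distance at most $R$. Then:

$(*)$ *For large $n$, the map $f$ sends the $n$th component into a single component, whose index $m(n)$ tends to infinity.*

Indeed, fix any $m\ge R$. Since $f$ is finite-to-one, the image of the $n$th component misses the first $m$ components when $n$ is large. The remaining components are more than $R$ apart, so by connectedness the image lies in one of them.

**The case $f\colon Y\to X$.** Fix an integer $r\ge1$ and take $n>2r$ large. By the girth bound, a ball of radius $r$ in $Y_n$ has at least $13^r$ points. Its image lies in a ball of radius $Rr$ in a cycle. Hence $13^r\le N(2Rr+1)$ for every $r$, which is false.

**The case $f\colon X\to Y$.** Choose $S$ such that $d(f(x),f(x'))\le2R$ implies $d(x,x')\le S$. Fix an integer $k>2S$. Since $k$ occurs infinitely often in $(k_n)$, there is $n$ with $k_n=k$ and $m(n)\ge3kR$.

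For each $x\in X_n$, join $f(x)$ to $f(x+1)$ by a path of length at most $R$ in $Y_{m(n)}$. The union of these paths is connected and has at most $3kR$ edges, fewer than the girth. So it is a tree.

Following the paths along the arcs $I_0=[0,k]$, $I_1=[k,2k]$ and $I_2=[2k,3k]$ of $X_n$ gives three walks, which join $f(0)$, $f(k)$ and $f(2k)$ in pairs. In a tree, a walk contains the geodesic between its endpoints, and the three sides of a geodesic triangle share a vertex. So all three walks pass through one vertex $c$.

Choose $x_j\in I_j$ with $d(f(x_j),c)\le R$. These three points are pairwise at distance at most $S$. But $x_0$ lies on $I_0$, so
$$k=d(x_0,I_1)+d(x_0,I_2)\le d(x_0,x_1)+d(x_0,x_2)\le2S,$$
a contradiction.

### Step 4. The asymptotic dimension

Fix an integer $r\ge1$. Take $X_1\cup\dots\cup X_r$ as one piece. Each remaining cycle is at distance more than $r$ from the rest of $X$. If it has fewer than $2r$ vertices, take it as one piece. Otherwise cut it into an even number of arcs, each with between $r$ and $3r$ vertices, and colour these alternately red and blue. Colour all other pieces red. This shows that $\operatorname{asdim}X\le1$.

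In a partition whose pieces are more than $1$ apart, each cycle lies in a single piece. The cycles have unbounded diameters, so $\operatorname{asdim}X\ne0$. This completes the proof. $\blacksquare$

## Appendix. Avoiding Ramanujan graphs

This appendix is not needed for the proof above. It shows that the theorem can be proved with no outside input beyond the discrete Cheeger inequality [7, Section 4]:

> Suppose that in a finite $D$-regular multigraph, every set $F$ containing at most half of the vertices has at least $\varepsilon|F|$ edges leaving it. Then $\sum_{\text{edges }vw}|\xi(v)-\xi(w)|^2\ge\frac{\varepsilon^2}{2D}\|\xi\|^2$ for all $\xi$ orthogonal to the constants.

The point is that large girth is needed only near half of the vertices. The next lemma uses the classical arguments of Pinsker [10] and Broder–Shamir [3]. The graphs $H_n$ and $Y_n$ may now have loops and multiple edges.

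**Lemma.** *There is $\gamma>0$ such that for every $n$ there are a finite set $V_n$ with $|V_n|>n$, permutations $s_0,\dots,s_6$ of $V_n$, and a subset $W_n$ with $|W_n|=|V_n|/2$, satisfying:*

* **(E′)** *Property* (E) *holds with $\gamma$ in place of $2$.*
* **(G′)** *No nonempty reduced word of length at most $2n$ in the letters $s_i^{\pm1}$ fixes a point of $W_n$. Moreover, $W_n$ contains a ball of radius $n$ in $H_n$.*

*Proof.* Choose the $s_i$ independently and uniformly on a set $V_n$ of large even size $M$. Put $\varepsilon=1/60$.

Let $F\subseteq V_n$ have size $a$ with $1\le a\le M/2$, and put $j=\lfloor\varepsilon a\rfloor$. If $|s_iF\setminus F|\le\varepsilon a$, then $s_i$ maps some $a-j$ points of $F$ into $F$. This has probability at most
$$\binom aj\Big(\frac aM\Big)^{a-j}\le\Big(\frac e\varepsilon\Big)^{\varepsilon a}\Big(\frac aM\Big)^{(1-\varepsilon)a}.$$
There are at most $(eM/a)^a$ sets of size $a$. So the probability that some $F$ has this property for all $i=1,\dots,6$ is at most
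$$\sum_{a=1}^{M/2}\Big[e\,(60e)^{1/10}\Big(\frac aM\Big)^{4.9}\Big]^a\le\sum_{a\ge1}\Big(\frac5{16}\Big)^a<\frac12.$$
By Cheeger's inequality, (E′) holds with $\gamma=\varepsilon^2/24$ with probability greater than $1/2$.

Now fix a point $v$ and a reduced word $w$ of length $l$, where $1\le l\le2n$. Apply the letters of $w$ to $v$ one at a time, revealing values of the permutations only when needed. As long as the visited points are distinct, the next value has not yet been revealed, because $w$ is reduced. It is therefore uniform on at least $M-l$ points, of which at most $l$ have been visited. Hence $\mathbb P(wv=v)\le l^2/(M-l)$.

Let $E$ be the set of points fixed by some such word. Summing over $v$ and $w$ shows that the expected size of $E$ stays bounded as $M\to\infty$. By Markov's inequality, for large $M$ there is a choice of permutations satisfying both (E′) and $|E|\le\sqrt M$. Balls of radius $n$ have at most $15^n$ points. So for large $M$ one of them misses $E$, and it can be enlarged to a set $W_n$ of size $M/2$ that misses $E$. $\square$

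Build $X$, $Y$ and $U$ from these permutations as before. Give $Y'=\bigsqcup_nX_n\times W_n\subseteq Y$ the subspace metric. We check that the pair $X,Y'$ satisfies the theorem. The space $X$ is unchanged, so Step 4 still applies.

**The corner.** Steps 1 and 2 do not use girth, and they work with any uniform gap $\gamma>0$. Let $\chi\colon\ell^2(Y)\to\ell^2(Y')$ be restriction. Then $U'=\sqrt2\,\chi U$ is an isometry, and
$$U'aU'^*=2\chi(UaU^*)\chi^*\in C_u^*(Y')\qquad(a\in C_u^*(X)).$$
In particular $q'=U'U'^*\in C_u^*(Y')$. Also $U'^*C_u^*(Y')U'\subseteq C_u^*(X)$, since $\pi$ is $1$-Lipschitz. As in Step 2, $q'C_u^*(Y')q'=U'C_u^*(X)U'^*$. This corner consists of ghosts because $\|q'\delta_y\|=|W_n|^{-1/2}$ for $y\in X_n\times W_n$.

**No embedding $X\to Y'$.** A connected subgraph of $Y_m$ that has at most $m$ edges and contains a point $y\in Y'$ is a tree. Otherwise, walk within it from $y$ to a cycle by a shortest path, once around the cycle, and back. This walk spells a nonempty reduced word of length at most $2m$ that fixes the second coordinate of $y$, contrary to (G′). This tree property is the only use of girth in the second case of Step 3. So that argument excludes every coarse embedding $X\to Y$ with image in $Y'$.

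**No embedding $Y'\to X$.** By (G′), the space $Y'$ contains a ball $B_n$ of radius $n$ in $Y_n$. For $r\le n$, distinct reduced words of length $r$ send its centre to distinct points, so the concentric ball of radius $r$ has at least $13^r$ points. The proof of $(*)$ applies to the disjoint connected sets $B_n$. A coarse embedding would therefore again give $13^r\le N(2Rr+1)$ for all $r$, which is false. $\blacksquare$
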